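\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Short Proofs for Unions of Translates of a Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\R^d$ be a strictly convex body, and let $N$ be the nerve of the Voronoi diagram that $K$ induces on a finite set $Z$. Can inclusion-exclusion for the volume of $\bigcup_{z\in Z}(z-K)$ be restricted to the terms indexed by $N$? For sites in general position, Shelley and Tartakovsky proved that the answer is yes for every $K$ exactly when $d\le2$. They also proved that the pointwise form of the identity singles out the ellipsoids among $C^4$ bodies in $\R^3$. We give short proofs of both theorems. The planar case reduces to a statement about intervals on a line and needs no general position. A regular pentagon and a twisted ball give a counterexample in every dimension $d\ge3$. The characterization of ellipsoids follows from shadow boundaries and Radon partitions, and it extends to $C^1$ bodies in all dimensions $d\ge3$.
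\end{abstract}

\section{Introduction}

Let $K\subset\R^d$ be a strictly convex body, let $Z\subset\R^d$ be a finite set of \emph{sites}, and put $\cK\coloneqq\{z-K\}_{z\in Z}$. Our subject is the volume $\mu_d(\bigcup\cK)$.

Inclusion-exclusion computes this volume from $2^{|Z|}-1$ intersections. For balls, Naiman and Wynn \cite{NW} showed that the intersections indexed by the nerve of the Voronoi diagram are enough (see also \cite{E,AE}). For pseudodisks in the plane, Edelsbrunner and Ramos \cite{ER} found a short formula over a complex that may differ from this nerve. Shelley and Tartakovsky \cite{ST} recently determined the dimensions in which the Voronoi nerve works for every $K$. The purpose of this paper is to prove their two main theorems more simply.

To state them, place the origin in $\Int K$ and let $p_K(y)\coloneqq\min\{r\ge0:y\in rK\}$. The Voronoi cells and their nerve are
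\[
V_z\coloneqq\{y: p_K(z-y)\le p_K(v-y)\text{ for all }v\in Z\},\qquad
N\coloneqq\Bigl\{\emptyset\ne J\subseteq Z:\bigcap_{z\in J}V_z\ne\emptyset\Bigr\}.
\]
The sites are in \emph{general position} if every member of $N$ has at most $d+1$ elements. The reduced inclusion-exclusion formula is
\begin{equation}\label{main}
\mu_d\Bigl(\bigcup\cK\Bigr)=\sum_{J\in N}(-1)^{|J|+1}\mu_d\Bigl(\bigcap_{z\in J}(z-K)\Bigr).
\end{equation}
The first theorem is \cite[Theorem 1.1]{ST}, with general position removed from its positive half.

\begin{theorem}\label{thm1}
If $d\le2$, then \eqref{main} holds for every strictly convex $K$ and every finite $Z$. If $d\ge3$, then \eqref{main} fails for some strictly convex $K$ and some $Z$ in general position.
\end{theorem}

As in \cite{NW,ST}, we obtain \eqref{main} by integration. For $Y\subseteq Z$ and $x\in\R^d$, put
\[
\chi(Y)\coloneqq\sum_{J\in N,\ J\subseteq Y}(-1)^{|J|+1},\qquad Z_x\coloneqq Z\cap(K+x),\qquad \chi_x\coloneqq\chi(Z_x).
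\]
The inclusion $J\subseteq Z_x$ means that $x\in\bigcap_{z\in J}(z-K)$, so the right side of \eqref{main} is $\int\chi_x\,dx$. Hence \eqref{main} follows from
\begin{equation}\label{pointwise}
\chi_x=\mathbf 1_{\bigcup\cK}(x)\qquad\text{for all }x\in\R^d.
\end{equation}
Both sides vanish when $Z_x=\emptyset$, so \eqref{pointwise} says that $\chi_x=1$ whenever $Z_x\neq\emptyset$.

The planar proof in \cite{ST} determines the topology of bisectors and Voronoi edges, draws a dual graph, identifies its faces by the Jordan curve theorem, and applies Euler's formula. Related planarity and connectivity results for Delaunay graphs appear in \cite{BCCS,AH}. We use none of these steps. Instead we add the sites of $Z_x$ in order of distance from $x$. Each addition changes $\chi$ by one minus the Euler characteristic of the nerve of a family of intervals. The union of these intervals is an interval, so the change is zero.

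For $d\ge3$, the counterexample in \cite{ST} is a smoothed bicone, analyzed by comparing distances and then lifted to higher dimensions. Ours has five sites whose nerve consists of all nonempty proper subsets. Formula \eqref{main} is then ordinary inclusion-exclusion with one positive term left out.

The second theorem is proved in \cite[Theorem 1.2]{ST} for $d=3$ and $K$ of class $C^4$.

\begin{theorem}\label{thm2}
Let $d\ge3$, and let $K$ be a strictly convex body with $C^1$ boundary. Then \eqref{pointwise} holds for every $Z$ in general position if and only if $K$ is an ellipsoid.
\end{theorem}

The proof in \cite{ST} places seven sites near a point where the Fubini--Pick form is nonzero, and controls the homothets through them by asymptotic estimates. Our proof needs no estimates. If $K$ is not an ellipsoid, we find $d+2$ sites in general position such that every nonempty subset is cut out by a homothet of $K$. A minimal nonempty subset outside $N$ then violates \eqref{pointwise}. Such sets of sites are called \emph{shattered}. Nasz\'odi and Taschuk \cite{NT} showed that the translates of one particular body in $\R^3$ shatter arbitrarily large sets, and the dual notion of independence underlies the formulas of \cite{AE}. Where \cite{ST} uses the Maschke--Pick--Berwald theorem, we use Blaschke's theorem on shadow boundaries, which has a short proof (Appendix \ref{app}).

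Sections \ref{sec:prelim} and \ref{sec:2d} collect facts about general dimensions and about the plane. Theorem \ref{thm1} is proved in Sections \ref{sec:low} and \ref{sec:high}, and Theorem \ref{thm2} in Section \ref{sec:ell}.

\section{Preliminaries}\label{sec:prelim}

The facts in this section are known and hold for all $d$. A \emph{homothety} is a map $y\mapsto ry+c$ with $r>0$, and a \emph{homothet} is the image of $K$ under such a map. In the terminology of \cite{ST}, a homothet $H$ is a \emph{witness} of a nonempty set $J\subseteq Z$ if $J\subset\partial H$ and no site lies in $\Int H$. We have
\begin{equation}\label{witness}
J\in N\iff J\text{ has a witness.}
\end{equation}
Indeed, both sides hold if $|J|=1$. If $|J|\ge2$, then $y\in\bigcap_{z\in J}V_z$ exactly when $rK+y$ is a witness for some $r>0$. In particular, applying a homothety to $Z$ does not change $N$.

\begin{lemma}\label{lem:euler}
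Let $C_1,\dots,C_k\subset\R^n$ be compact convex sets, possibly empty, whose union $U$ is star-shaped about a point $x\in U$. Then $\sum_J(-1)^{|J|+1}=1$, where $J$ runs over the nonempty index sets with $\bigcap_{i\in J}C_i\ne\emptyset$.
\end{lemma}

\begin{proof}
On the span of the indicator functions of nonempty compact convex sets there is a linear functional $e$ equal to $1$ on each such indicator (Hadwiger \cite{H}; see \cite[Chapter 5]{KR}). Theorem \ref{thm1} needs only $n=1$, where $e(\varphi)=\sum_{t\in\R}\bigl(\varphi(t)-\varphi(t+)\bigr)$. By inclusion-exclusion the sum equals $e(\mathbf 1_U)$, so it depends only on $U$. Replacing each $C_i$ by $\conv(C_i\cup\{x\})$ preserves $U$. The sum then runs over all nonempty $J$, and equals $1$.
\end{proof}

\begin{lemma}[Naiman--Wynn \cite{NW}]\label{lem:ball}
If $K$ is an ellipsoid, then \eqref{pointwise} holds for every $Z$.
\end{lemma}

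\begin{proof}
By \eqref{witness} the claim is affine invariant, so let $K$ be the unit ball. The cells are then closed and convex. If $Z_x\ne\emptyset$, then
\[
\bigcup_{z\in Z_x}V_z=\bigcup_{z\in Z_x}\{y:\norm{z-y}\le\norm{v-y}\text{ for all }v\in Z\setminus Z_x\},
\]
and each set on the right is convex and contains $x$. Apply Lemma \ref{lem:euler} to the cells $V_z$, $z\in Z_x$, intersected with a large ball about $x$.
\end{proof}

\section{Two-Dimensional Preliminaries}\label{sec:2d}

In this section $d=2$. The first lemma is classical \cite[Proposition 14]{MSW}, and we include a short proof.

\begin{lemma}\label{lem:three}
If a homothety $h$ maps a three-point set $T\subset\partial K$ into $\partial K$, then $h$ is the identity.
\end{lemma}

\begin{proof}
By strict convexity $T$ is not collinear. Its barycentric coordinates satisfy $\beta_i\circ h=\lambda\beta_i+c_i$, where $\lambda>0$ is the ratio of $h$ and $c_1,c_2,c_3$ are constants. Exchanging the roles of $T$ and $h(T)$ reverses the signs of the $c_i$, so after relabeling we may assume $c_1,c_2\ge0$. In the coordinates $(\beta_1,\beta_2)$ we have $T=\{0,e_1,e_2\}$ and $h(y)=\lambda y+c$ with $c=(c_1,c_2)$. Then
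\[
h(0)=c=\frac{\lambda\cdot0+c_1h(e_1)+c_2h(e_2)}{\lambda+c_1+c_2}.
\]
Since $h(0)$ is an extreme point of $K$ and $\lambda>0$, this forces $c=0$. Now $0,e_1,\lambda e_1$ are collinear points of $\partial K$, so $\lambda=1$.
\end{proof}

Fix a site $z$. The homothets with $z$ on their boundary are
\[
H(\kappa,s)\coloneqq z+s^{-1}(K-\kappa),\qquad \kappa\in\partial K,\ s>0.
\]
As in the usual construction of bisectors \cite{IKLM,Ma}, we describe another site $w$ through the chords of $K$ parallel to $w-z$. For $\kappa\in\partial K$ let
\[
f_w(\kappa)\coloneqq\max\{s\ge0:\kappa+s(w-z)\in K\},\qquad A_w\coloneqq\{\kappa\in\partial K:f_w(\kappa)>0\}.
\]
Since $K$ is strictly convex,
\begin{equation}\label{chord}
w\in\Int H(\kappa,s)\iff f_w(\kappa)>s,\qquad\quad w\in\partial H(\kappa,s)\iff f_w(\kappa)=s.
\end{equation}

\begin{lemma}\label{lem:chord}
Each $f_w$ is continuous, and $A_w$ is an open arc. For distinct $v,w\in Z\setminus\{z\}$, the set $\{\kappa\in A_w:f_w(\kappa)\ge f_v(\kappa)\}$ is connected or empty.
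\end{lemma}

\begin{proof}
Choose linear coordinates with $w-z=(0,1)$. Then $K$ is the region between the graphs of continuous functions $g_-\le g_+$ on a compact interval. By strict convexity they agree exactly at its endpoints. So $f_w(a,b)=g_+(a)-b$ is continuous, and $A_w$ is the graph of $g_-$ over the open interval.

If $f_w(\kappa)=f_v(\kappa)=s>0$, then the homothety $y\mapsto\kappa+s(y-z)$ maps $z,v,w$ into $\partial K$ and sends $z$ to $\kappa$. By Lemma \ref{lem:three}, at most one homothety maps $z,v,w$ into $\partial K$. Thus $f_w-f_v$ has at most one zero on $A_w$, and the last claim follows from the intermediate value theorem.
\end{proof}

\section{Proof of Theorem \ref{thm1} for $d\le2$}\label{sec:low}

We compute the Euler characteristic one vertex at a time, as in polyhedral Morse theory \cite{Ba}. Each step adapts the argument of Lemma \ref{lem:ball} to the curve $\partial K$.

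\begin{proposition}\label{prop:step}
Let $d=2$, let $H$ be a homothet, and let $z\in Z\cap\partial H$. If $W\subseteq Z\setminus\{z\}$ is nonempty and $Z\cap\Int H\subseteq W\subset H$, then $\chi(W\cup\{z\})=\chi(W)$.
\end{proposition}

\begin{proof}
For $w\in W$ define
\begin{align*}
I_w&\coloneqq\{\kappa\in A_w:f_w(\kappa)\ge f_v(\kappa)\text{ for all }v\in Z\setminus\{z\}\},\\
I'_w&\coloneqq\{\kappa\in A_w:f_w(\kappa)\ge f_v(\kappa)\text{ for all }v\in Z\setminus(W\cup\{z\})\}.
\end{align*}
Let $\emptyset\ne J\subseteq W$. By \eqref{chord}, the set $J\cup\{z\}$ has a witness exactly when $\bigcap_{w\in J}I_w\ne\emptyset$. Counting $\{z\}$ separately, we get
\begin{equation}\label{link}
\chi(W\cup\{z\})-\chi(W)=1-\sum_{\substack{\emptyset\ne J\subseteq W\\ \bigcap_{w\in J}I_w\ne\emptyset}}(-1)^{|J|+1}.
\end{equation}

\emph{(i) The sets $I_w$ and $I_w'$ are intervals on one line.} Take a nonzero linear functional $\ell$ whose minimum over $H$ is attained at $z$. By strict convexity, $\ell(w-z)>0$ for all $w\in W$. Hence the point $\kappa_*$ that maximizes $\ell$ over $K$ lies in no $A_w$ with $w\in W$. Identify $\partial K\setminus\{\kappa_*\}$ with $\R$. By Lemma \ref{lem:chord}, each $I_w$ and each $I_w'$ is an intersection of intervals, and so is an interval, possibly empty.

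\emph{(ii) The union $U\coloneqq\bigcup_{w\in W}I_w$ is an interval.} We have $U=\bigcup_{w\in W}I'_w$, since both unions consist of the points where $\max_vf_v$ is positive and is attained by a member of $W$. Write $H=H(\kappa_0,s_0)$. By hypothesis and \eqref{chord}, $f_w(\kappa_0)\ge s_0\ge f_v(\kappa_0)$ for $w\in W$ and $v\notin W\cup\{z\}$. So all the intervals $I'_w$ contain $\kappa_0$.

Finally, $I_w=\{\kappa\in U:f_w(\kappa)=\max_vf_v(\kappa)\}$ is closed in $U$. Intersect the $I_w$ with a compact subinterval of $U$ that meets every nonempty $\bigcap_{w\in J}I_w$. Lemma \ref{lem:euler} with $n=1$ shows that the sum in \eqref{link} is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $d\le2$]
For $d=1$ the body is a segment, and Lemma \ref{lem:ball} applies. Let $d=2$ and $Z_x=\{z_1,\dots,z_k\}\ne\emptyset$, numbered so that $r_i\coloneqq p_K(z_i-x)$ is nondecreasing. For $i\ge2$ we have $0<r_i\le1$, and Proposition \ref{prop:step} applies with $H=r_iK+x$, $z=z_i$ and $W=\{z_1,\dots,z_{i-1}\}$. Therefore $\chi_x=\chi(\{z_1\})=1$. This proves \eqref{pointwise}, and hence \eqref{main}.
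\end{proof}

\section{Proof of Theorem \ref{thm1} for $d\ge3$}\label{sec:high}

The homothets of $K$ meet a fixed plane in rescaled copies of the parallel sections of $K$, and these sections can have different shapes. This freedom is also exploited in \cite{IKLM,NT}. We take the sections to be ellipses with rotating axes.

Identify $\R^d$ with $\mathbb C\times\R^{d-2}$, and let
\[
K\coloneqq\{F\le1\},\qquad F(w,t)\coloneqq|w|^2+\norm{t}^2+\varepsilon\re\bigl(e^{2\pi i\norm{t}^2}w^2\bigr).
\]
For $0<\varepsilon<\frac12$ the set $K$ lies in the open ball of radius $2$. Fix $\varepsilon$ so small that the Hessian of $F$ is positive definite on that ball. Then $K$ is a strictly convex body with interior $\{F<1\}$. It is also smooth and centrally symmetric.

A point $(w,0)$ lies in the interior, on the boundary, or outside of the homothet $rK+(c,rt)$ according as
\[
q(w)\coloneqq|w-c|^2+\varepsilon\re\bigl(a(w-c)^2\bigr)-r^2(1-\norm{t}^2),\qquad a\coloneqq e^{2\pi i\norm{t}^2},
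\]
is negative, zero, or positive. This function has the form
\begin{equation}\label{conic}
q(w)=|w|^2+\varepsilon\re(aw^2)+\ell(w),\qquad |a|=1,\quad\ell\text{ real affine}.
\end{equation}
Conversely, every function \eqref{conic} that takes a negative value comes from a homothet. To see this, complete the square to find $c$, choose $t$ with $\norm t<1$ to match $a$, and choose $r$ to match the minimum value.

Let $Z\coloneqq\{\zeta\in\mathbb C:\zeta^5=1\}$, placed in the plane $\mathbb C\times\{0\}$. Recall that $\sum_{\zeta\in Z}\zeta^k=0$ unless $5$ divides $k$.

\emph{(i) $Z$ has no witness.} Every $q$ of the form \eqref{conic} satisfies $\sum_{\zeta\in Z}\zeta^{-2}q(\zeta)=\frac52\varepsilon a\ne0$, so it cannot vanish on all of $Z$.

\emph{(ii) $Z\setminus\{\eta\}$ has a witness for each $\eta\in Z$.} Take
\[
q(w)=|w|^2-1+\varepsilon\re\bigl(\tfrac12+w/\eta+w^2/\eta^2\bigr).
\]
It has the form \eqref{conic}, and $q(0)<0$. For $\zeta\in Z$ we have $q(\zeta)=\frac\varepsilon2\sum_{k=-2}^{2}(\zeta/\eta)^k$, which is positive for $\zeta=\eta$ and zero otherwise.

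Thus $N$ consists of all nonempty proper subsets of $Z$. They have at most $4\le d+1$ elements, so $Z$ is in general position. Now replace $Z$ by $\frac12Z$, which leaves $N$ unchanged and puts the sites in $\Int K$. By ordinary inclusion-exclusion, the left side of \eqref{main} exceeds the right side by $\mu_d\bigl(\bigcap_{z\in Z}(z-K)\bigr)$. This intersection contains a neighborhood of the origin, so \eqref{main} fails. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:ell}

\subsection{Overview}

In this section $d\ge3$ and $\partial K$ is $C^1$. We say that a homothet $H$ \emph{cuts out} a subset $Y$ of a finite set $X$ if $Y\subset\Int H$ and $H$ misses $X\setminus Y$. The theorem is a quick consequence of the following statement.

\begin{proposition}\label{prop:shatter}
If $K$ is not an ellipsoid, then there is a set $Z$ of $d+2$ points, not contained in the boundary of any homothet, such that every nonempty subset of $Z$ is cut out by a homothet.
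\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{lem:ball} covers ellipsoids. Otherwise take $Z$ from Proposition \ref{prop:shatter}. Then $Z\notin N$, so $Z$ is in general position. Let $Y$ be a minimal nonempty subset of $Z$ that is not in $N$. All its nonempty proper subsets are in $N$, so
\[
\chi(Y)=1+(-1)^{|Y|}\ne1.
\]
After applying a homothety to $Z$, we may assume that $K$ itself cuts out $Y$. Then $Z_x=Y$ for all $x$ near $0$, and \eqref{pointwise} fails at these points.
\end{proof}

For a unit vector $u$, the \emph{shadow boundary} $S_u$ is the set of points of $\partial K$ at which the tangent hyperplane is parallel to $u$. Our construction starts from the following classical theorem \cite{Bl}, proved in Appendix \ref{app}.

\begin{theorem}[Blaschke]\label{thm:blaschke}
Let $d\ge3$, and let $K\subset\R^d$ be a strictly convex body with $C^1$ boundary. If every $S_u$ lies in a hyperplane, then $K$ is an ellipsoid.
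\end{theorem}

\subsection{Construction}

\begin{proof}[Proof of Proposition \ref{prop:shatter}]
\emph{Step 1: two overlapping simplices.} By Theorem \ref{thm:blaschke}, some $S_u$ contains affinely independent points $s_0,\dots,s_d$. The line $s_i+\R u$ meets $K$ only at $s_i$. Moving it slightly into $K$ gives a chord $[b_i,a_i]$ arbitrarily close to $s_i$, with $a_i-b_i$ a positive multiple of $u$. Let $A\coloneqq\{a_0,\dots,a_d\}$ and $B\coloneqq\{b_0,\dots,b_d\}$. If the chords are close enough to the $s_i$, then $\conv A$ and $\conv B$ both contain the barycenter of the $s_i$ in their interiors. If $t>0$ is less than the length of every chord, then $K+tu$ cuts out $A$ from $A\cup B$, and $K-tu$ cuts out $B$.

\emph{Step 2: perturbation.} The overlap and the two cuts survive small movements of the points. The $(d+2)$-tuples that lie on the boundary of a homothet form the image of the $C^1$ map
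\[
(\partial K)^{d+2}\times(0,\infty)\times\R^d\to\R^{d(d+2)},\qquad\bigl((\kappa_i)_i,r,c\bigr)\mapsto(r\kappa_i+c)_i.
\]
Its domain has dimension $d(d+2)-1$, so its image has measure zero. We may therefore assume that no $d+2$ points of $A\cup B$ lie on the boundary of a homothet, and that any $d+1$ of them are affinely independent.

\emph{Step 3: a Radon partition.} The $d+2$ linear equations
\[
\sum\alpha_ia_i=\sum\beta_ib_i,\qquad\sum\alpha_i=1,\qquad\sum\beta_i=1
\]
have a nonnegative solution. As in the standard proof of Kirchberger's theorem, take a vertex of the polytope of nonnegative solutions. It has at most $d+2$ nonzero entries. Let $Z$ be the set of corresponding points. It carries an affine dependence that is positive on $Z\cap A$ and negative on $Z\cap B$. By Step 2, $|Z|=d+2$ and this dependence is unique up to a scalar. Hence $Z\cap A$ and $Z\cap B$ are the only subsets $Y\subseteq Z$ for which $\conv Y$ meets $\conv(Z\setminus Y)$. These two subsets are cut out by $K\pm tu$.

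\emph{Step 4: the remaining subsets.} Every other nonempty $Y\subseteq Z$ lies in an open half-space $G$ whose closure misses $Z\setminus Y$. Take $c\in\partial G$, and let $\kappa\in\partial K$ have the same outer normal as $G$. The homothets $c+r(K-\kappa)$ lie in $\overline G$. Since $\partial K$ is $C^1$, their interiors increase to $G$ as $r\to\infty$. For large $r$ they cut out $Y$.
\end{proof}

\appendix
\section{Proof of Blaschke's theorem}\label{app}

The argument follows classical lines, passing through centrally symmetric sections, and we claim no novelty for it. After an affine transformation, the uniform probability measure on $K$ has mean zero and identity covariance matrix. An affine map of $K$ onto itself preserves this measure, so it is linear and orthogonal.

\emph{Step 1: if $S_u$ lies in the hyperplane $\Pi_u$, then $S_u=\Pi_u\cap\partial K$.} Let $\pi$ be the orthogonal projection onto $u^\perp$. It maps $S_u$ onto the relative boundary of $\pi(K)$, so it maps $\conv S_u$ onto $\pi(K)$. As $\pi(K)$ has dimension $d-1$, the projection is injective on $\Pi_u$. Therefore $\Pi_u\cap K=\conv S_u$. A point of $\Pi_u\cap\partial K$ is extreme in $K$, so it belongs to $S_u$.

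\emph{Step 2: symmetric sections.} Let $P$ be a hyperplane through the origin, and let $a,b$ be the two points of $\partial K$ with tangent hyperplane parallel to $P$. Fix $o$ in the open segment $(a,b)\subset\Int K$. Then $L\coloneqq(K-o)\cap P$ is a convex body in $P$ with $C^1$ boundary and with $0$ in its interior. Let $y$ and $-\lambda y$, with $\lambda>0$, lie on $\partial L$.

If a unit vector $u\in P$ is tangent to $\partial L$ at $y$, then $S_u$ contains $a$, $b$ and $o+y$. So $\Pi_u$ contains $o$ and $o-\lambda y$. By Step 1, $u$ is also tangent to $\partial L$ at $-\lambda y$. Since $\nabla p_L(-y)=\nabla p_L(-\lambda y)$, the function $y\mapsto p_L(-y)$ has zero derivative along $\partial L$. As $d\ge3$, the set $\partial L$ is connected. Hence there is a constant $c>0$ with $p_L(-y)=c\,p_L(y)$ on $P$. Applying this twice gives $c=1$, so $L=-L$.

\emph{Step 3: half-turns.} By Step 2, $K$ is preserved by the affine map that fixes the line $ab$ pointwise and reverses all directions in $P$. This map is linear and orthogonal, so it is the half-turn about the line $P^\perp$. Since $P$ was arbitrary, $K$ is preserved by the half-turn about every line through the origin. Two vectors $y,y'$ of equal length with $y+y'\ne0$ are exchanged by the half-turn about $\R(y+y')$. Thus $K$ is a ball. \qed

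\begin{thebibliography}{99}

\bibitem{NW} D.~Q. Naiman and H.~P. Wynn, Inclusion-exclusion-Bonferroni identities and inequalities for discrete tube-like problems via Euler characteristics, \emph{Ann. Statist.} \textbf{20} (1992), 43--76.

\bibitem{E} H. Edelsbrunner, The union of balls and its dual shape, \emph{Discrete Comput. Geom.} \textbf{13} (1995), 415--440.

\bibitem{AE} D. Attali and H. Edelsbrunner, Inclusion-exclusion formulas from independent complexes, \emph{Discrete Comput. Geom.} \textbf{37} (2007), 59--77.

\bibitem{ER} H. Edelsbrunner and E.~A. Ramos, Inclusion-exclusion complexes for pseudodisk collections, \emph{Discrete Comput. Geom.} \textbf{17} (1997), 287--306.

\bibitem{ST} A. Shelley and D. Tartakovsky, Union of translates of a convex body, arXiv:2610.25841 (2026).

\bibitem{BCCS} P. Bose, P. Carmi, S. Collette and M. Smid, On the stretch factor of convex Delaunay graphs, arXiv:0804.1041 (2008).

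\bibitem{AH} S. Ashur and S. Har-Peled, Local spanners revisited, arXiv:2201.01715 (2022).

\bibitem{NT} M. Nasz\'odi and S. Taschuk, On the transversal number and VC-dimension of families of positive homothets of a convex body, arXiv:0907.5223 (2009).

\bibitem{H} H. Hadwiger, Eulers Charakteristik und kombinatorische Geometrie, \emph{J. Reine Angew. Math.} \textbf{194} (1955), 101--110.

\bibitem{KR} D.~A. Klain and G.-C. Rota, \emph{Introduction to Geometric Probability}, Cambridge University Press, 1997.

\bibitem{MSW} H. Martini, K.~J. Swanepoel and G. Wei\ss, The geometry of Minkowski spaces---a survey. Part I, \emph{Expo. Math.} \textbf{19} (2001), 97--142.

\bibitem{IKLM} C. Icking, R. Klein, N.-M. L\^e and L. Ma, Convex distance functions in 3-space are different, \emph{Fund. Inform.} \textbf{22} (1995), 331--352.

\bibitem{Ma} L. Ma, \emph{Bisectors and Voronoi Diagrams for Convex Distance Functions}, PhD thesis, FernUniversit\"at Hagen, 2000.

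\bibitem{Ba} T. Banchoff, Critical points and curvature for embedded polyhedra, \emph{J. Differential Geom.} \textbf{1} (1967), 245--256.

\bibitem{Bl} W. Blaschke, \emph{Kreis und Kugel}, Leipzig, 1916.

\end{thebibliography}

\end{document}
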